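# Terao's conjecture for arrangements in three pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Terao's freeness conjecture for every complex line arrangement whose lines pass through three points, with no bound on the number of lines. The main tool is a periodicity theorem: a sufficiently destabilizing logarithmic vector field of such an arrangement is pulled back from a Kummer cover. The same theorem gives a common generalization of the addition theorems of Kneser and Pollard for cyclic groups, valid at Pollard's exact threshold.

## 1. Introduction

Terao's conjecture [OT, Conj. 4.138] says that freeness of an arrangement depends only on its intersection lattice. For lines in $\mathbb P^2_{\mathbb C}$ it is known in the following cases, among others:

* at most 14 lines [BK], recently extended to 18 lines [AS, MSS] and then to 20 lines [T20];
* some line of the arrangement contains at most three intersection points [WY];
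* the maximal multiplicity of a point is at least $d_1$, where $(1,d_1,d_2)$ with $d_1\le d_2$ are the exponents [DIM, Thm. 6.3];
* divisionally free arrangements [A2].

The conjecture is false over $\mathbb F_{121}$ [Ts].

Marchesi and Vallès [MV] studied *triangular* arrangements, whose lines pass through three non-collinear points. They asked whether such an arrangement is free if and only if a roots-of-unity arrangement with the same lattice is free. The class is a serious test case: the generalized Terao conjecture, on generic splitting types, was recently disproved by triangular arrangements of 21 lines [AAS]. We show that Terao's conjecture itself holds on the whole class.

**Theorem A.** *Let $\mathcal A$ be a line arrangement in $\mathbb P^2_{\mathbb C}$, each of whose lines passes through one of three given points. If $\mathcal B$ is a complex line arrangement with the same intersection lattice, then $\mathcal A$ is free if and only if $\mathcal B$ is free.*

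This answers the question above. Section 7 gives a negative answer to the other question in [MV, §7], on inductive freeness. The conjecture for arbitrary line arrangements is not settled here.

The main step is the following theorem. Write $(x,y,z)=(x_1,x_2,x_3)$.

**Theorem B.** *For $k=1,2,3$ let $f_k$ be a form of degree $a_k$ in the two variables other than $x_k$, divisible by neither of them. Let $P_1,P_2,P_3$ be nonzero forms without a common factor, such that the forms $F_k=P_kf_k$ have degree $e$ and sum zero. Assume that*
$$\Delta:=a_1+a_2+a_3-2e\ge2,$$
*and that the part of the scheme $V(P_1,P_2,P_3)$ supported on $xyz=0$ has length at most $\Delta^2/4$. Then, for some $d\ge 2$, all ratios $F_i/F_j$ are rational functions of $x^d,y^d,z^d$.*

Theorem B has a consequence in additive combinatorics. For finite subsets $A,B$ of an abelian group, let $A+_tB$ be the set of elements with at least $t$ representations $a+b$. Put $N_t=\sum_{i=1}^t|A+_iB|$.

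Grynkiewicz and Wang [GW] ask for a Kneser-type structure theorem whenever $N_t$ is below Pollard's bound $t|A|+t|B|-t^2$. In arbitrary abelian groups they obtain one when $-t^2$ is replaced by $-\frac43t^2+\frac23t$. At the threshold $-t^2$, Hamidoune and Serra [HS] show that $A+B$ contains a coset of a nontrivial subgroup. For cyclic groups we obtain global structure at that threshold.

**Theorem C.** *Let $G$ be a cyclic group, or any group that embeds in $\mathbb C^*$. Let $A,B\subset G$ be finite, with $|A|,|B|\ge t\ge1$ and $N_t<t|A|+t|B|-t^2$. Then there is a nontrivial finite subgroup $H$ such that:*

1. *$A+_tB$ is a union of $H$-cosets;*
2. *there are unions of $H$-cosets $\bar A,\bar B$ with $|A\,\triangle\,\bar A|+|B\,\triangle\,\bar B|\le |H|-2$;*
3. *$N_t\ge t|A|+t|B|-t^2-u(|H|-u)$, where $u$ is the remainder of $t$ modulo $|H|$.*

For $t=1$ this is Kneser's theorem for these groups, and for $G=\mathbb Z/p$ it gives Pollard's theorem. As I recall, a bound of the shape (3) is conjectured in [GW].

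## 2. Triples and syzygies

Let $L_k=\{x_k=0\}$ be the *sides* of the coordinate triangle, and let $v_k$ be the vertex opposite $L_k$. A *configuration* $X=(A_1,A_2,A_3)$ consists of three finite subsets of $\mathbb C^*$. We identify their elements with the lines
$$y=\alpha_1z,\qquad z=\alpha_2x,\qquad x=\alpha_3y\qquad(\alpha_k\in A_k).$$
Three such lines are concurrent exactly when $\alpha_1\alpha_2\alpha_3=1$. We then call $(\alpha_1,\alpha_2,\alpha_3)$ a *triple*.

Let $f_k$ be the product of the lines in $A_k$. Put $a_k=|A_k|$ and $N=|X|=a_1+a_2+a_3$. With $T$ the set of triples, put
$$\chi_X(\lambda)=\lambda^2-N\lambda+a_1a_2+a_2a_3+a_3a_1-|T|.$$

A *syzygy* of degree $e$ is a nonzero vector $F=(P_kf_k)_k$ of forms of degree $e$ with sum zero. We call it *reduced* if the $P_k$ have no common factor.

A derivation $\sum x_k\theta_k\partial_k$ is tangent to the lines of $A_k$ exactly when $f_k\mid\theta_i-\theta_j$, where $\{i,j,k\}=\{1,2,3\}$. Hence the arrangement formed by $X$ and the three sides is free if and only if the rank two bundle $E$ in
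$$0\to E\to\bigoplus_k\mathcal O(-a_k)\to\mathcal I_T\to0$$
splits (see [MV, Prop. 2.2] and [AAS, Lemma 2.2]). In that case we call $X$ free. If $E=\mathcal O(-e_1)\oplus\mathcal O(-e_2)$, the exponents are $(1,e_1+1,e_2+1)$.

We have $c_1(E)=-N$ and $c_2(E(\lambda))=\chi_X(\lambda)$. So a reduced syzygy of degree $e$ vanishes on a finite scheme of length $\chi_X(e)\ge0$. Away from $T$, and in particular on the sides, this scheme is $V(P_1,P_2,P_3)$. If $\chi_X(e)=0$, then $E=\mathcal O(-e)\oplus\mathcal O(e-N)$.

**Lemma 2.1.** *Let $e$ be the least degree of a syzygy, and suppose $\chi_X(\lambda)\le0$ for an integer $\lambda$. Then $e\le\lambda\le N-e$ and $\chi_X(e)\le (N-2e)^2/4$. If $\chi_X(e)\neq\chi_X(\lambda)$, then $e<\lambda<N-e$.*

*Proof.* Since $\chi_X(\lambda)=\chi_X(N-\lambda)$, we may assume $\lambda\le N/2$. By Riemann–Roch, $E(\lambda)$ has Euler characteristic $1+\binom{2\lambda-N+2}{2}-\chi_X(\lambda)>0$. By Serre duality, $e\le\lambda$ or $e\le N-\lambda-3$.

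A syzygy of least degree is reduced, so $\chi_X(e)\ge0$. This excludes $\lambda<e<N-\lambda$, so $e\le\lambda$. The other claims follow from
$$\chi_X(e)=\chi_X(\lambda)+(\lambda-e)(N-e-\lambda).\tag{2.1}$$
∎

## 3. Proof of Theorem B

We first divide the $P_k$ and $f_k$ by explicit factors, obtaining six functions that are constant to high order in the direction normal to each side. We then choose a candidate period $d$. Finally we show that a first exponent violating this period would produce a smaller candidate.

All statements are symmetric in the indices. We write them for the side $L=L_2=\{y=0\}$, which contains $v_1$ and $v_3$. At $v_3$ we put $z=1$ and $\mathfrak m=(x,y)$. At $v_1$ we put $x=1$. The letter $\kappa$ denotes nonzero constants.

### 3.1. An overlap lemma

The following is a variant of the Fine–Wilf periodicity lemma for words.

**Lemma 3.1.** *Let $s,b$ be nonzero forms in $x,z$ with $\deg s<d$. Suppose that, for power series $S,S'$,*
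$$b\equiv s\,S(x^d)\pmod{x^M}\ \text{ at }z=1,\qquad b\equiv s\,S'(z^d)\pmod{z^{M'}}\ \text{ at }x=1,$$
*where $M,M'\ge d$ and $M,M'>\deg b$. Put $d'=\gcd(d,\deg b-\deg s)$. Then $s$ is divisible by a form of degree $d-d'$ that is a polynomial in $x^{d'},z^{d'}$ and is divisible by neither $x$ nor $z$.*

*Proof.* Let $\rho$ be the remainder of $\deg b-\deg s$ modulo $d$. We may assume $\rho>0$. Put $z=1$ and write $s=\sum_{0\le i<d}s_ix^i$.

By the first congruence, the coefficient sequence of $b$ in exponents below $M$ consists of scalar multiples of $(s_0,\dots,s_{d-1})$, starting at the positions $d\mathbb Z$. By the second, in all exponents $\ge0$ it consists of such multiples starting at the positions $\rho+d\mathbb Z$.

If $S(0)=0$, then $\operatorname{ord}b\ge d$. The two descriptions then give $\operatorname{ord}b\equiv\operatorname{ord}s\equiv\rho+\operatorname{ord}s \pmod d$, which is absurd.

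So $S(0)\ne0$. Comparing the exponents $0,\dots,d-1$ gives constants $\alpha,\alpha'$ with
$$s_i=\alpha s_{i-\rho}\quad(i\ge\rho),\qquad s_i=\alpha's_{i-\rho+d}\quad(i<\rho).$$
Cut $(s_i)$ into $d/d'$ consecutive blocks of length $d'$. Rotation by $\rho$ permutes the blocks in a single cycle, so they are all nonzero and proportional. This is the assertion. ∎

### 3.2. A normal form along one side

Since $a_k\le e$ and $\Delta>0$, we have $\deg P_i<a_j$ for $i\ne j$. This has two consequences.

* No $P_i$ vanishes identically on $L$. Otherwise, since the $f_k|_L$ are pairwise coprime, all three $P_k$ would vanish on $L$.
* At $v_3$ we have $\operatorname{ord}F_3\ge a_3>\deg P_1$. So $P_1$ and $P_2$ have proportional initial forms there, and $P_1|_L$ and $P_2|_L$ have the same order.

Write the quotient of the initial forms of $P_3$ and $P_1$ at $v_3$ in lowest terms as $\gamma_3/\gamma_3'$. Let $i_3$ be the smaller of the degrees of these two initial forms. Define $\gamma_k,\gamma_k',i_k$ symmetrically. The local length of $V(P_1,P_2,P_3)$ at $v_k$ is at least $i_k^2$, so
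$$i_1^2+i_2^2+i_3^2\le\Delta^2/4.\tag{3.1}$$

Let $J_2$ be the order in $y$ of $F_3/F_1-(F_3/F_1)|_L$, and define $J_1,J_3$ symmetrically. Put $w=\gcd(P_1|_L,P_2|_L,P_3|_L)$.

**Lemma 3.2.** *The number $J_2$ is finite, and $\gamma_1,\gamma_1',\gamma_3,\gamma_3'$ are not divisible by $y$. There is a form $h_2$ such that, modulo $y^{J_2}$,*
$$P_1\equiv h_2\gamma_1\gamma_3'V_1,\qquad P_2\equiv h_2\gamma_1'\gamma_3'V_2,\qquad P_3\equiv h_2\gamma_1'\gamma_3V_3,\tag{3.2}$$
*where the forms $V_i(x,z)$ vanish at neither $v_1$ nor $v_3$. Modulo $y^{J_2}$, the functions $f_1\gamma_1/\gamma_1'$ and $f_3\gamma_3/\gamma_3'$ do not depend on $y$. Moreover,*
$$\deg h_2<\Delta/4,\qquad J_2>2\deg w,\qquad J_2\ge\Delta+\max(\deg h_2,\deg\gamma_1,\deg\gamma_3).$$

*Proof.* Write $J=J_2$, $\omega=\deg w$ and $U_i=(P_i|_L)/w$. After rescaling, $f_3=x^{a_3}\varphi(y/x)$ and $f_1=z^{a_1}\psi(y/z)$ with $\varphi(0)=\psi(0)=1$. Put $\mathfrak h=P_2/U_2$. Then
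$$P_3\varphi\equiv\mathfrak hU_3,\qquad P_1\psi\equiv\mathfrak hU_1\pmod{y^J}.\tag{3.3}$$
The $U_i$ have no common factor, so the coefficients of $\mathfrak h$ modulo $y^J$ are Laurent polynomials in $x,z$. If $J=\infty$, it follows that $f_1\mid P_2$, which is impossible by degree.

At most one of $U_1,U_3$ is divisible by $x$, and likewise for $z$. Let $p$ be the larger of their orders in $x$, and $q$ the larger of their orders in $z$.

*A lower bound for $J$.* We use the determinant argument familiar from the block structure of Padé tables. The expression
$$\Theta=U_3P_1\psi-U_1P_3\varphi=z^{-a_1}f_2\,(U_2P_3\varphi-U_3P_2)$$
has order exactly $J$ in $y$. Its leading coefficient, divided by $f_2$, is a Laurent form of degree $-\Delta-\omega-J$.

The order of this form in $x$ is at least $\min(0,p-J)$. This is clear if $x\nmid U_3$. Otherwise use $\Theta/\varphi$, which has the same leading coefficient. Similarly its order in $z$ is at least $\min(0,q-J)$. Thus
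$$-\Delta-\omega-J\ge\min(0,p-J)+\min(0,q-J).$$
Neither minimum can be zero, so
$$J\ge\Delta+\omega+p+q.\tag{3.4}$$

*Factorization.* Put $H=\mathfrak h\varphi^{-\epsilon}\psi^{-\epsilon'}$. Here $\epsilon=1$ if $x\nmid U_3$ and $\epsilon=0$ otherwise, and $\epsilon'=1$ if $z\nmid U_1$ and $\epsilon'=0$ otherwise. Put $H'=x^p\varphi^{2\epsilon-1}H$.

By (3.3), neither $H$ nor $H'$ involves negative powers of $x$ or $z$ modulo $y^J$. We may therefore replace them by forms of degrees $\omega$ and $\omega+p$, neither divisible by $y$.

At $v_3$, modulo $y^J$ and up to units, $\{P_1,P_3\}$ equals $\{H,H'\}$. The degrees of $H,H'$ are below $J$, so the initial forms agree up to constants. In particular $H$ has order $i=i_3$ at $v_3$.

Let superscripts denote homogeneous components in $(x,y)$. Then $H'^{(n+p)}\equiv x^p\varphi^{2\epsilon-1}H^{(n)}$ for every $n$. Hence
$$H'^{(n+p)}H^{(i)}-H'^{(i+p)}H^{(n)}\equiv0\pmod{y^J}.$$
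By (3.1) and (3.4), the left side has degree at most $\omega+p+i<J$, so it is zero. Therefore $H'/H=\kappa(\gamma_3'/\gamma_3)^{2\epsilon-1}$.

It follows that one of $\gamma_3,\gamma_3'$ divides $H$ and has degree at most $i_3$, while the other divides $H'$. It also follows that $\varphi\gamma_3/\gamma_3'$ is congruent to a monomial in $x$.

The same argument applies at $v_1$. Let $h_2$ be $H$ divided by the two coprime factors so obtained. Then $\mathfrak h$ is congruent to $h_2\gamma_1'\gamma_3'$ times a monomial, and (3.3) gives (3.2). The $V_i$ are units at the vertices, by the local description of $P_1,P_3$ above and the second remark at the start of §3.2.

*Degrees.* By (3.2), $V(h_2,y^J)\subset V(P_1,P_2,P_3)$, so $J\deg h_2\le\Delta^2/4$. With (3.4) this gives $\deg h_2<\Delta/4$. By (3.1),
$$\omega\le\deg h_2+i_1+i_3<\Delta/4+\Delta/\sqrt2<\Delta.$$
The remaining inequalities now follow from (3.4). ∎

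### 3.3. Gluing the three normal forms

Put $I_3=\min(J_1,J_2)$, and define $I_1,I_2$ symmetrically. Compare the normal forms of $P_3$ along $L_1$ and $L_2$ at $v_3$. Since $I_3\ge\Delta+\deg\gamma_3$, we get
$$h_2\equiv h_1\,u(x)v(y)\pmod{\mathfrak m^\Delta}$$
for units $u,v$.

Put $\mathcal D(g)=gg_{xy}-g_xg_y=g^2\,\partial_x\partial_y\log g$. The polynomial $h_1^2\mathcal D(h_2)-h_2^2\mathcal D(h_1)$ lies in $\mathfrak m^{\Delta-2}$ and has degree less than $\Delta-2$. So it vanishes.

Thus $h_2/h_1$ is a rational function of $x$ times a rational function of $y$. Both factors are units at $0$, because $h_1$ and $h_2$ have proportional initial forms. Applying this at all three vertices shows:

* no $h_k$ is divisible by a variable;
* the $h_k$ have the same factor $h$ left after all lines through vertices are removed;
* $h_i$ and $h_j$ contain the same product $\lambda_k$ of lines through $v_k$.

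For $\{i,j,k\}=\{1,2,3\}$ define
$$g_k=\lambda_k\gamma_k,\qquad g_k'=\lambda_k\gamma_k',\qquad G_k=hg_kg_i'g_j',\qquad K=h^2\prod_k g_kg_k'.$$
The *six functions* are
$$\tilde P_k=P_k/G_k,\qquad \tilde f_k=f_kg_k/g_k'\qquad(k=1,2,3).$$
They satisfy
$$F_k=hg_1'g_2'g_3'\,\tilde P_k\tilde f_k,\qquad P_1P_3/f_2=K\,\tilde P_1\tilde P_3/\tilde f_2.\tag{3.5}$$

By Lemma 3.2, each of the six functions is independent of $x_k$ modulo $x_k^{J_k}$. The restrictions $\tilde P_i|_{L_k}$ are units at the vertices. Also $P_i$ and $G_i$ have the same order at each vertex. Put $o_k=\operatorname{ord}_{v_k}K$, so that $o_3=\operatorname{ord}_{v_3}(P_1P_3)$.

At $v_3$ there are units $\alpha_i(y)$ and $\alpha_i'(x)$ with
$$P_i\equiv G_i\alpha_i(y)\pmod{x^{J_1}},\qquad P_i\equiv G_i\alpha_i'(x)\pmod{y^{J_2}}.\tag{3.6}$$
Hence $G_i(\alpha_i-\alpha_i')\in\mathfrak m^{I_3}$, and so
$$P_i\equiv\kappa_iG_i\pmod{\mathfrak m^{I_3}}.\tag{3.7}$$
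The functions $\tilde f_1,\tilde f_2$ are constant modulo $\mathfrak m^{I_3}$.

We also need to record that $h$ is small. Let $h_k^s$ be $h|_{L_k}$ with its monomial factor removed. Let $h_k^v$ be the initial form of $h$ at $v_k$ with its monomial factor removed. Put
$$u_k=(h_k^sh_k^v)^2,\qquad \pi=\sum_k\deg h_k^s+\sum_k\max_{j\ne k}\operatorname{ord}_{v_k}(h|_{L_j}).$$
The scheme $V(P_1,P_2,P_3)$ contains each $V(h,x_k^{J_k})$, and $J_k>\Delta$ unless $h$ is constant. Adding local lengths gives
$$4\pi<\Delta.\tag{3.8}$$

For the corner $(v_3,L)$, put $c=\operatorname{ord}_{v_3}(h|_L)-\operatorname{ord}_{v_3}h$. Let $c'$ be the order in $y$ of the initial form of $h$ at $v_3$. At every corner, the definitions give
$$2c+\sum_k\deg u_k\le2\pi,\qquad c'+\deg h_3^s\le\pi,\qquad \operatorname{ord}_x(K|_L)=o_3+2c.\tag{3.9}$$
On a first reading one may take $h=1$, so that $\pi=c=c'=0$.

### 3.4. A twisted determinant

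Let $\tau$ be the substitution $y\mapsto\lambda y$, with $\lambda\in\mathbb C^*$. Suppose that, for some $m\ge1$, each of the six functions $\Lambda$ satisfies
$$\tau\Lambda/\Lambda=1+\Lambda^{[m]}y^m+O(y^{m+1}).$$
Then $\tilde f_3^{[m]}=\beta x^{-m}$ for a constant $\beta$. Put
$$R=\tilde P_3^{[m]}+\tilde f_3^{[m]}-\tilde P_1^{[m]}-\tilde f_1^{[m]},\qquad b=(xz)^mR\cdot(P_1P_3/f_2)|_L.\tag{3.10}$$

**Lemma 3.3.** *The function $b$ is zero or a form of degree $m-\Delta$. It is divisible by $x^{o_3}z^{o_1}$. At $v_3$ we have $b\equiv\kappa\beta K|_L\pmod{x^{I_3}}$.*

*Proof.* Put $\xi=y/x$ and $\mathcal R=\mathbb C[[x,\xi]]$. At $z=1$, $b$ is the coefficient of $\xi^m$ in
$$W=\frac{\tau F_3\cdot F_1-F_3\cdot\tau F_1}{f_1f_2f_3}=\frac1{f_2}\Big(\tau P_3\cdot P_1\frac{\tau f_3}{f_3}-P_3\cdot\tau P_1\frac{\tau f_1}{f_1}\Big),$$
and all lower coefficients vanish. The last expression lies in $x^{o_3}\mathcal R$. Together with the symmetric statement at $v_1$, this proves the first two claims. There are no other poles on $L$, because $f_2$ divides the numerator of $W$.

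Now replace each $P_i$ in the last expression by $G_i\alpha_i(y)$, for arbitrary units $\alpha_i$. The result is
$$K^\tau\,\frac{\alpha_1\,\tau\alpha_3}{\tilde f_2}\Big(\frac{\tau\tilde f_3}{\tilde f_3}-\frac{\tau\theta}{\theta}\Big),\tag{3.11}$$
where
$$\theta=\alpha_1\tilde f_1/\alpha_3\in\mathbb C[[y]],\qquad K^\tau=hg_1g_2g_3\cdot\tau(hg_1'g_2'g_3').$$
Here $K^\tau\in x^{o_3}\mathcal R$ and $K^\tau|_L=K|_L$. Taking $\alpha_i=\kappa_i$ and using (3.7) gives
$$W\equiv\kappa K^\tau(\tau\tilde f_3/\tilde f_3-1)\pmod{x^{I_3}\mathcal R}.$$
Take the coefficient of $\xi^m$. ∎

If $\lambda$ is not a root of unity and $m=J_2$, then $b\neq0$. Consequently
$$J_2\ge\Delta+o_1+o_3,\qquad\text{and hence}\qquad I_k\ge\Delta+o_k.\tag{3.12}$$

### 3.5. Choice of the period

Put $D=\Delta+\deg K$ and $Q_k=u_kg_kg_k'$. Call a positive divisor $d$ of $D$ *admissible* if there are forms $r_k\mid Q_k$, polynomial in the $d$-th powers of the variables, with
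$$\sum_k\deg r_k=D-d.$$
The number $D$ itself is admissible. For admissible $d$, put $s_k=Q_k/r_k$. Then
$$0\le 2\deg h+\sum_k\deg s_k=d-\Delta+\sum_k\deg u_k<d-\Delta/2.\tag{3.13}$$
In particular $d>\Delta/2\ge1$.

**Lemma 3.4.** *The least admissible number is at most $\min_kJ_k$.*

*Proof.* We use the nonzero form $b$ of Lemma 3.3 for $m=J_2$ and generic $\lambda$.

*At most one $J_k$ is smaller than $D$.* Otherwise we may assume $J_3\le J_2\le J_1$ and $J_2<D$. The congruence at $v_3$ holds modulo $x^{J_2}$, so $b$ and $K|_L$ have the same order in $x$. Since $\deg b<\deg K$, (3.12) gives
$$\deg_zb<\deg_z(K|_L)\le\deg K-o_3\le2\deg h+o_1+o_2<J_3.$$
The congruence at $v_1$ holds modulo $z^{J_3}$, so it is an equality of polynomials in $z$. This contradicts the first inequality.

If all $J_k\ge D$, we are done. So assume $J:=J_2<D\le J_1,J_3$. By Lemma 3.3, $b\equiv\kappa\beta K|_L\pmod{x^J}$, so $\beta\ne0$.

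By (3.6), $W$ is congruent to (3.11) modulo $x^D\mathcal R$, and $\tilde f_2$ is constant modulo $x^D$. Let $n$ be the order of $\tau\theta/\theta-1$ in $y$.

* If $n\ge J$, the coefficient of $\xi^J$ gives $b\equiv K|_L\,(\kappa\beta+\beta'x^J)\pmod{x^D}$ for a constant $\beta'$.
* If $n<J$, the coefficient of $\xi^n$ gives $x^nK|_L\equiv0\pmod{x^D}$. So $n+o_3\ge D-2c$. The contribution of $\tau\theta/\theta-1$ then lies in $x^{D-2c}\mathcal R$, and $b\equiv\kappa\beta K|_L\pmod{x^{D-2c}}$.

In either case,
$$K|_L\equiv b\,S(x^J)\pmod{x^{\max(J,\,D-2c)}},\qquad S(0)\ne0,\tag{3.14}$$
and similarly at $v_1$.

Since $D-2c>\deg K$, Lemma 3.1 applies with $(d,s,b)$ replaced by $(J,b,K|_L)$. Put $d'=\gcd(J,D)$. We obtain $b=s'r$, where $\deg s'=d'-\Delta$ and $r$ is a form in $x^{d'},z^{d'}$ with no monomial factor.

Now truncate (3.14) at degree $\deg K$, which is congruent to $\deg s'$ modulo $d'$. This gives $K|_L=s'r'$, where $r'$ is a form in $x^{d'},z^{d'}$ of degree $D-d'$ and $x\nmid r'$. By symmetry $z\nmid r'$. Hence $r'\mid Q_2$, so $d'\le J$ is admissible. ∎

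### 3.6. Propagation

From now on, $d$ is the least admissible number and $\zeta$ is a primitive $d$-th root of unity.

Expand the six functions in ascending powers of $x_k$. Let $m_k$ be the least distance, in any of these expansions, from the leading exponent to an exponent that occurs and is not congruent to it modulo $d$. Define $\nu_k$ in the same way using descending powers of $x_k$. These are the expansions along the exceptional curve over $v_k$. Put $M_k=\nu_k+o_k$.

Each of $m_k,\nu_k$ is either infinite or not divisible by $d$. By (3.7), (3.12) and Lemma 3.4,
$$m_k\ge J_k\ge\max(d,\Delta),\qquad M_k\ge I_k\ge d,\qquad \nu_k\ge\Delta.\tag{3.15}$$

We will show that all $m_k$ are infinite. No $F_i$ is divisible by a variable, so Theorem B then follows from (3.5).

First we compare the two expansions at a corner, in the coordinates $(x,\xi)$. Write $h=x^{\operatorname{ord}_{v_3}h}h^*$. After division by a power of $x$, each of the six functions has the form $\Lambda=\Psi/h^*$ with $\Psi\in\mathcal R$, and it restricts to a unit on both axes. Let $(t,t',n,n',c_*)$ be either
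$$(\xi,\ x,\ m_2,\ \nu_3,\ c)\qquad\text{or}\qquad(x,\ \xi,\ \nu_3,\ m_2,\ c'),$$
with $n$ finite. Let $\tau$ multiply $t$ by $\zeta$, and let $\sigma$ multiply $t'$ by $\zeta$.

**Lemma 3.5.** *Modulo $t'^{\,n'-4c_*}$, both $\Lambda_0=\Lambda|_{t=0}$ and the coefficient $\Lambda_1$ of $t^n$ in $\tau\Lambda/\Lambda$ are power series in $t'^d$.*

*Proof.* The restriction $h^*|_{t=0}$ has order $c_*$. The element $h^*\cdot\sigma h^*\cdot(\sigma-1)\Lambda$ of $\mathcal R$ is divisible by $t'^{\,n'}$. Setting $t=0$ gives the claim for $\Lambda_0$.

Likewise
$$(h^*\,\tau h^*)\cdot\sigma(h^*\,\tau h^*)\cdot(\sigma-1)(\tau-1)\Lambda\in t'^{\,n'}\mathcal R.$$
Its coefficient of $t^n$ shows that $(\sigma-1)(\Lambda_0\Lambda_1)$ has order at least $n'-4c_*>0$. The series $\Lambda_0\Lambda_1$ has a pole of order at most $2c_*<d$. So it has no pole, and its exponents below $n'-4c_*$ are multiples of $d$. Now divide by the unit $\Lambda_0$. ∎

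Put $m=\min m_k$ and $M=\min M_k$, and suppose that $m$ is finite.

**Case 1: $m\le M+2\pi$.** Say $m=m_2$. Apply §3.4 with $\lambda=\zeta$.

*We claim that $b\ne0$.* Suppose $b=0$. Since $\operatorname{ord}_x(K|_L)=o_3+2c<I_3$, Lemma 3.3 gives $\tilde f_3^{[m]}=0$. By symmetry $\tilde f_1^{[m]}=0$, and trivially $\tilde f_2^{[m]}=0$. Since $R=0$ and $\sum\tilde P_k\tilde f_k=0$, the three functions $\tilde P_k^{[m]}$ equal one rational function $\rho$ of degree $-m$.

Let $G$ be the factor multiplying $V_k$ in (3.2). The coefficient of $y^m$ in the polynomial $G\,\tau P_k-P_k\,\tau G$ is $(GP_k)|_L\,\rho$. Since $G|_L$ divides $P_k|_L$, the function $(P_k|_L)^2\rho$ is a polynomial for each $k$. Hence $w^2\rho$ is a polynomial. Its degree $2\deg w-m$ is negative by Lemma 3.2, so $\rho=0$.

All six functions $\Lambda^{[m]}$ now vanish, contrary to the definition of $m$. This proves the claim.

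By (3.5), (3.9), (3.10) and Lemma 3.5, we have $b\equiv K|_L\,S(x^d)$ modulo $x^{M_3-2c}$, for a power series $S$. Lemma 3.3 gives a congruence of the same form modulo $x^d$. So we have such a congruence modulo $x^{\max(d,\,M_3-2c)}$, and likewise at $v_1$.

Multiply these congruences by $U=(h_2^v)^2x^{\deg u_3}z^{\deg u_1}$. We have
$$U\cdot K|_L=s\cdot r_2\,x^{\deg r_3}z^{\deg r_1},\qquad s=\kappa\,(h|_L/h_2^s)^2\,s_2\,x^{\deg s_3}z^{\deg s_1}.$$
The cofactor of $s$ is a form in $x^d,z^d$, and $\deg s<d$ by (3.13). By (3.8) and (3.9),
$$\deg(Ub)\le m-\Delta+2\pi-2c<m-2\pi-2c\le M_3-2c,$$
and likewise at $v_1$.

So Lemma 3.1 applies to $s$ and $Ub$. Their degrees differ by $m$ modulo $d$. With $d'=\gcd(d,m)<d$, we obtain a form $r$ in $d'$-th powers, of degree $d-d'$, that divides $s$. It has no monomial factor, so it divides $s_2$. Replacing $r_2$ by $rr_2$ shows that $d'$ is admissible, a contradiction.

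**Case 2: $m>M+2\pi$.** Say $M=M_3$. Choose one of the six functions with
$$\Lambda(\zeta x,\zeta y)/\Lambda(x,y)=1+\rho+\cdots,$$
where $\rho\ne0$ is a homogeneous rational function of degree $\nu_3$. Let $K^v$ be the initial form of $K$ at $v_3$.

The product $K^v\rho$ is a polynomial. This is clear if $\Lambda$ is $\tilde f_1$ or $\tilde f_2$, since these are units. The function $\tilde f_3$ is homogeneous and does not occur.

If $\Lambda=\tilde P_i$, write $\Lambda=\Psi/(hg)$ with $\Psi\in\mathbb C[[x,y]]$ and $g\in\{g_3,g_3'\}$. The power series
$$h(x,y)\Psi(\zeta x,\zeta y)-\zeta^{\deg g}\,\Psi(x,y)h(\zeta x,\zeta y)$$
has initial form $\kappa\operatorname{in}(h)^2g\rho$. Since $\operatorname{in}(h)^2g$ divides $K^v$, the product $K^v\rho$ is again a polynomial.

Put
$$b=(h_3^s)^2K^v\rho,\qquad s=(h_3^s)^2K^v/r_3.$$
Then $s$ is $s_3$ times a monomial of degree at most $2\deg h$, so $\deg s<d$. By Lemma 3.5, at $x=1$ we have
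$$b\equiv s\,S(y^d)\pmod{y^{m-2c'}},$$
and symmetrically at $y=1$. By (3.9) and (3.15),
$$m-2c'>M+2\deg h_3^s=\deg b\ge d.$$
Finally, $\deg b-\deg s\equiv\nu_3\pmod d$. As in Case 1, Lemma 3.1 shows that $\gcd(d,\nu_3)<d$ is admissible, a contradiction.

Hence $m=\infty$, and Theorem B is proved. ∎

## 4. The structure of unstable configurations

Let $X$ be a configuration, and let $\ell$ be a line through $v_k$ other than a side. Let $r(\ell)$ be the number of pairs in $A_i\times A_j$ that meet on $\ell$. Put $n(\ell)=a_i+a_j-r(\ell)$, the number of points that $A_i$ and $A_j$ cut on $\ell$. For $\ell\in A_k$,
$$\chi_{X\setminus\ell}(\lambda)=\chi_X(\lambda)+\lambda-n(\ell).\tag{4.1}$$

If $F$ is a syzygy of degree $e$ with $\gcd(F_1,F_2,F_3)=1$, then
$$\ell\mid F_k\ \Longrightarrow\ n(\ell)\le e.\tag{4.2}$$
Indeed, $F_i|_\ell=-F_j|_\ell$ is nonzero and vanishes at $n(\ell)$ points.

Let $\mu_d$ be the group of $d$-th roots of unity. Write $\mu_dX=(\mu_dA_k)_k$, and let $X^d$ be the configuration of $d$-th powers. Then $\mu_dX$ is the preimage of $X^d$ under the Kummer cover $(x:y:z)\mapsto(x^d:y^d:z^d)$, as in [AAS, §3]. We have $\chi_{\mu_dX}(d\lambda)=d^2\chi_{X^d}(\lambda)$.

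**Proposition 4.1.** *Let $F$ be a reduced syzygy of $X$ of degree $e$, with all $F_k\ne0$. Assume $\Delta=N-2e\ge2$ and $\chi_X(e)\le\Delta^2/4$.*

1. *The form $\gcd(F_1,F_2,F_3)$ is a product of $j\ge0$ distinct lines of $X$. Each such line $\ell\in A_k$ satisfies $r(\ell)\le e-a_k$.*
2. *Let $X^\circ$ be $X$ without these lines. Put $F^\circ=F/\gcd(F_1,F_2,F_3)$ and $e^\circ=e-j$. Then $F^\circ$ is a syzygy of $X^\circ$, and there is $d\ge2$ with*
$$F^\circ_k\in\mathbb C[x^d,y^d,z^d]\ \text{ for all }k,\qquad|\mu_dX^\circ|=2e^\circ+d.\tag{4.3}$$
3. *For every $d\ge 2$ satisfying (4.3), the configuration $(X^\circ)^d$ is free, with syzygy degrees $e^\circ/d$ and $e^\circ/d+1$.*

Note that (4.3) gives
$$|\mu_dX^\circ|-|X^\circ|=d-\Delta-j\le d-2.\tag{4.4}$$

*Proof.* (1) An irreducible common factor $\ell$ of the $F_i$ fails to divide some $P_k$. So it is a line of $A_k$, it divides $F_k$ exactly once, and it divides the other two $P_i$. Dividing $\sum F_i=0$ by $\ell$ shows that $P_k$ vanishes at the $r(\ell)$ triple points on $\ell$. Hence $r(\ell)\le e-a_k$.

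(2) For such a line $n(\ell)\ge N-e$, and (4.1) gives
$$\chi_{X\setminus\ell}(e-1)=\chi_X(e)+N-e-n(\ell)\le\chi_X(e).$$
So replacing $(X,F)$ by $(X\setminus\ell,F/\ell)$ preserves the hypotheses and increases $\Delta$ by one. We may therefore assume $j=0$.

By Theorem B and coprimality, the $F_k$ are polynomials in $x^d,y^d,z^d$ for some $d\ge2$. Take $d$ maximal, and write $F=F'(x^d,y^d,z^d)$ and $e=de'$. Let $Y_k$ consist of all lines through $v_k$, other than sides, that divide $F_k'$.

The configuration $X$ is contained in the Kummer preimage of $Y$. So (4.1) and (4.2) give
$$d^2\chi_Y(e')\le\chi_X(e)\le\Delta^2/4,\qquad\Delta\le d\,(|Y|-2e').\tag{4.5}$$
If $|Y|-2e'\ge2$, then Theorem B applies to $F'$, contradicting the maximality of $d$. Hence $|Y|=2e'+1$. So $X$ omits only $d-\Delta<d$ lines of the preimage of $Y$, and this preimage is $\mu_dX$.

(3) For any $d$ satisfying (4.3), the inequalities (4.5) hold with $Y=X^d$. They give $0\le\chi_Y(e')\le1/4$, so $\chi_Y(e')=0$. ∎

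## 5. Proof of Theorem A

We must transfer the structure of Proposition 4.1 to any other realization of the lattice. We use the linear Kneser theorem of Mirandola and Zémor [MZ, Thm. 3.3], which follows work of Hou, Leung and Xiang:

> For nonzero subspaces $U,U'$ of the algebra $\mathbb C^n$, one has $\dim UU'\ge\dim U+\dim U'-\dim\operatorname{St}(UU')$, where $\operatorname{St}(V)=\{s:sV\subset V\}$.

**Lemma 5.1.** *Let $B_1,B_2,B_3\subset\mu_d$ with $\sum|B_k|>2d$. Let $\phi_k:B_k\to\mathbb C^*$ be maps that send triples to triples. Then either each $\phi_k(B_k)$ lies in a single coset of $\mu_d$, or there is a proper subgroup $H<\mu_d$ with $\sum|HB_k|\le2d+|H|$.*

*Proof.* Consider the $\mu_d$-graded algebra $\mathfrak A=(\mathbb C\times\mathbb C)[\mu_d]\cong\mathbb C^{2d}$. Define a linear form $\operatorname{tr}$ by sending $(u,v)[1]$ to $u-v$ and all other graded pieces to zero. The pairing $\operatorname{tr}(ab)$ is nondegenerate.

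Let $U_k$ be spanned by the elements $(1,\phi_k(\alpha))[\alpha]$ for $\alpha\in B_k$. Put $V=U_1U_2$ and $\mathfrak S=\operatorname{St}(V)$. By hypothesis, $V$ is orthogonal to $U_3\ne0$. Since $|B_1|+|B_2|>d$, the space $V$ contains a unit in every degree.

The algebra $\mathfrak S$ is graded. Suppose it contains a nonzero homogeneous non-unit. Taking the $d$-th power shows that it contains $(\mathbb C\times\mathbb C)[1]$. This forces $V=\mathfrak A$, which is impossible. Hence $\mathfrak S$ has a basis $(1,\psi(\eta))[\eta]$, $\eta\in H$, for a subgroup $H\le\mu_d$ and a character $\psi$ of $H$.

Apply the linear Kneser theorem to $\mathfrak SU_1$ and $\mathfrak SU_2$, whose product is $V$. Since $\mathfrak SU_3$ is orthogonal to $V$, we get
$$\sum_k|HB_k|\le\sum_k\dim\mathfrak SU_k\le(\dim V+|H|)+(2d-\dim V)=2d+|H|.$$
If $H$ is proper, we are done. If $H=\mu_d$, every graded piece of every $\mathfrak SU_k$ has dimension one. Then $\phi_k(\alpha)/\phi_k(\alpha')=\psi(\alpha/\alpha')\in\mu_d$ for all $\alpha,\alpha'\in B_k$. ∎

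### 5.1. Non-collinear points, all three sides present

A lattice isomorphism is given by bijections $\phi=(\phi_k)$ between two configurations that preserve triples and non-triples. Suppose that $\phi(X)$ is free and $X$ is not, with $|X|$ minimal.

Let $\lambda$ and $e$ be the least syzygy degrees of $\phi(X)$ and $X$. Then $\chi_X(\lambda)=0<\chi_X(e)$. By Lemma 2.1,
$$e<\lambda,\qquad\Delta=N-2e\ge2,\qquad\chi_X(e)\le\Delta^2/4.$$

Let $F$ be a syzygy of $X$ of degree $e$. If $F_3=0$, then $e\ge a_1+a_2$. But $\phi(X)$ has a Koszul syzygy of degree $a_1+a_2$, so $\lambda\le e$, a contradiction. Thus all $F_k\ne0$, and Proposition 4.1 applies.

Choose the *least* $d\ge2$ satisfying (4.3). Put $Y=(X^\circ)^d$ and $e'=e^\circ/d$. The elements of $Y$ correspond to the $\mu_d$-cosets that meet $X^\circ$. By (4.4), $X^\circ$ omits at most $d-2$ elements of these cosets in total.

*Step 1: $\phi$ maps the part of $X^\circ$ in each coset into a single coset.* Since $|Y|=2e'+1$ and $|Y_k|\le e'$, (4.2) shows that every element of $Y$ lies in a triple. Take a triple of $Y$, and identify its three cosets with $\mu_d$ using representatives with product $1$. Lemma 5.1 applies to the parts of $X^\circ$ in these cosets.

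Suppose its second alternative holds. Then
$$2e^\circ+2\le|HX^\circ|\le(2e^\circ+d)-3d+(2d+|H|)=2e^\circ+|H|.$$
So $|H|\ge2$. Since $|H|$ divides both $|HX^\circ|$ and $e^\circ$, we get $|HX^\circ|=2e^\circ+|H|$. Thus $|H|<d$ satisfies (4.3), contradicting the choice of $d$. So the first alternative holds.

Consequently $\bar\phi(\alpha^d)=\phi(\alpha)^d$ is a well-defined map on $Y$.

*Step 2: $\bar\phi$ is injective on each $Y_k$ and preserves triples and non-triples.* Two cosets together contain more than $d$ elements of $X^\circ$, so $\phi$ cannot map them into one coset. This gives injectivity.

Now take three cosets, one from each pencil. Subsets of them of total size greater than $2d$ contain a triple if and only if the product of the cosets is $\mu_d$, by the pigeonhole principle. Apply this to both $X^\circ$ and $\phi(X^\circ)$.

*Step 3: conclusion.* The configuration $Y$ is free and $|Y|<|X|$. By minimality $\bar\phi(Y)$ is free, so it has a syzygy of degree $e'$. Its Kummer pullback is a syzygy of $\phi(X^\circ)$ of degree $e^\circ$. Multiplying by the $j$ remaining lines gives a syzygy of $\phi(X)$ of degree $e<\lambda$. This is a contradiction.

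### 5.2. The remaining cases

Being covered by three pencils is a property of the lattice. So we may assume that $\mathcal A$ is free, with exponents $(1,d_1,d_2)$ and $d_1\le d_2$, and is not a single pencil. Let $\mu$ be its maximal multiplicity. We use three known results.

* $\mathcal B$ is free if $\mu\ge d_1$ [DIM, Thm. 6.3].
* $\mathcal B$ is free if some line of $\mathcal A$ contains at most three intersection points [WY].
* A line not in $\mathcal A$ meets $\mathcal A$ in at least $d_1+1$ points [A1, Cor. 1.2].

Suppose the three points lie on a line. If that line belongs to $\mathcal A$, the second result applies. Otherwise the third gives $d_1\le2\le\mu$, and the first applies.

Suppose the points are not collinear. Let $a_k$ count the lines through $v_k$ other than sides. If $L_k\notin\mathcal A$, it meets $\mathcal A$ in at most $a_k+2$ points, so $d_1\le a_k+1$. If another side belongs to $\mathcal A$, then $\mu\ge a_k+1$, and we are done.

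If no side belongs to $\mathcal A$, we are done unless $a_1=a_2=a_3=a\ge2$ and $d_1=a+1$. In that case $d_2=2a-2$. Terao's factorization theorem gives $\sum_p(\operatorname{mult}p-1)=3a-1+d_1d_2$, so $|T|=a^2$. Thus any two lines from different pencils meet on a line of the third pencil, both in $\mathcal A$ and in $\mathcal B$.

If the three vertices of $\mathcal B$ were collinear, we would obtain two subsets of $(\mathbb C,+)$ of size $a\ge2$ whose sumset has size $a$. This is impossible. So for both arrangements $A_1A_2=A_3^{-1}$, and the $A_k$ are cosets of $\mu_a$. Both are therefore projectively equivalent to $(x^a-y^a)(y^a-z^a)(z^a-x^a)=0$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

Embed $G$ in $\mathbb C^*$. Take $A_1=A$ and $A_2=B$, and let $A_3$ be the set of inverses of the elements of $A+_tB$. Then $N_t=ta_3+a_1a_2-|T|$. For $\lambda=a_3+t$ this gives
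$$\chi_X(\lambda)=N_t-t(a_1+a_2-t)<0.$$

Let $F$ be a syzygy of least degree $e$. By Lemma 2.1, $e<\lambda<N-e$ and $\chi_X(e)\le\Delta^2/4$, where $\Delta=N-2e\ge2$.

No $F_k$ vanishes. Indeed, $F_k=0$ would give $e\ge N-a_k$, and hence $N-a_k<\lambda<a_k$. For $k=3$ this contradicts $t\ge1$. For $k=1,2$ it contradicts $t\le\min(a_1,a_2)$.

So Proposition 4.1 applies. Put $H=\mu_d$. We claim that $A_3$ is exactly the set of lines through $v_3$, other than sides, that divide $F_3^\circ$.

A line $\ell\in A_3$ has $r(\ell)\ge t>e-a_3$. So it belongs to $X^\circ$ and divides $F_3^\circ$. Conversely, suppose $\ell\mid F_3^\circ$. Applying (4.2) to $X^\circ$ gives $n(\ell)\le e^\circ+j=e$. Thus $r(\ell)\ge N-e-a_3>t$, and $\ell\in A_3$. This proves the claim.

The set $A_3$ is therefore $H$-invariant. It is nonempty, since $a_1,a_2\le e$ and $\Delta>0$. So $H\subset G$, and (1) holds.

Statement (2) follows from (4.4), taking for $\bar A,\bar B$ the first two sets of $HX^\circ$.

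For (3), note that $d$ divides $a_3$ and $e^\circ$. By (4.4),
$$e^\circ\le e<\lambda<N-e\le e^\circ+d.$$
Hence $u=\lambda-e^\circ$, and (2.1) gives
$$\chi_X(\lambda)\ge-(\lambda-e)(N-e-\lambda)\ge-u(d-u).$$
∎

## 7. A free triangular arrangement with no free deletion

The set $S=\{1,5,8,12\}\subset\mathbb Z/13$ satisfies $S=-S$, and $S+S$ is the complement of $S$. Let $\zeta$ be a primitive 13th root of unity, and put
$$A_1=A_2=A_3=\{\zeta^i:i\notin S\}.$$
Together with the three sides, this gives an arrangement of 30 lines.

In the syzygy $(y^{13}-z^{13},\,z^{13}-x^{13},\,x^{13}-y^{13})$, the $P_k$ are the products of the omitted lines. They have no common zero, because $0\notin S+S+S$. So the arrangement is free, with exponents $(1,14,15)$.

Each side contains 11 intersection points. Every other line passes through the intersection of two omitted lines from the other two pencils, because $S+S$ is the complement of $S$. So it contains at most 14 intersection points.

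By the addition–deletion theorem [OT, Thm. 4.51], deleting a line can preserve freeness only if that line contains 15 or 16 intersection points. Hence no deletion is free, and the first question of [MV, §7] has a negative answer. The same count shows that the arrangement is not divisionally free. Its maximal multiplicity is $11<14$, so it falls under none of the known cases listed in the introduction.
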